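# Multi-Community Detection in Signed Graphs Using a Subquadratic Number of Binary Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Communities in a signed graph can be found by solving a quadratic unconstrained binary optimization (QUBO) problem. For a dense graph with $n$ nodes and at most $k$ communities, the known exact formulations use on the order of $nk$ variables, and so on the order of $n^2$ when the number of communities is unknown. We give an exact formulation with $O(n^{5/3})$ variables, auxiliary ones included, for every $k$. We also prove a lower bound of $\Omega(n\min\{k,\sqrt n\})$ variables, which sharpens to the optimal $(1-o(1))\,n(k-1)$ when $k=o(\sqrt n)$. Finally, we find sharp penalty coefficients for the one-hot formulation, proving a conjecture of Harkness et al.

## I. Introduction

A signed graph (SG) records which members of a social network are allies and which are opponents [1, 2]. Community detection seeks a partition that keeps allies together and opponents apart. Two standard measures of a partition are frustration and signed modularity. Minimizing the former is also known as correlation clustering [3].

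Quantum annealers accept problems in QUBO form, and each variable occupies at least one qubit. Zahedinejad, Crawford, Adolphs, and Oberoi [4] put both measures in this form using one-hot encoding (see also [5, 6]). Given an upper bound $k$ on the number of communities, their formulation has $nk$ variables. They guarantee feasibility by assigning the penalty coefficient $2d_ik$ to a node of degree $d_i$. A user with no prior knowledge must take $k=n$.

Later work has not changed the order of this count. Domain-wall encoding [7] and reduced one-hot encoding [8] use $n(k-1)$ variables. Binary labels need only $n\lceil\log_2k\rceil$ variables [9], but the objective is then not quadratic [10], and the usual degree reduction adds variables for every edge [11]. Friedl et al. [12] encode permutations with $O(n\log^2n)$ variables using sorting networks, but note that their method has difficulty with graph problems. Berwald, Chancellor, and Dridi [13] show by counting parameters that domain-wall encoding is optimal for *arbitrary* pairwise interactions. They point out that their argument does not cover colouring-type interactions, which are the ones that occur here, and that no better encoding is known for them.

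We show that, for these interactions, the answer depends on $k$.

- For every $k$, there is an exact formulation with $O(n^{5/3})$ variables. To our knowledge, it is the first with a subquadratic number of variables for dense graphs and an unrestricted number of communities.
- For $k=o(\sqrt n)$, no exact encoding for general weights improves on $n(k-1)$ by a constant factor. For $k\ge\sqrt n$, such an encoding needs $\Omega(n^{3/2})$ variables.
- The penalty threshold of [4] can be divided by at least $2k$. The resulting bound is the one conjectured in [8].

We adapt several known techniques. Treating large and small objects separately is common in graph algorithms [14]. Addressing an item by two one-hot vectors appears in SAT encodings [15], and our storage argument follows the analysis of multiple-choice hashing [16]. Sorting networks were used in QUBO penalties in [12]. The lower bound uses the dimension method of [17, 18], and the penalty bound uses rounding by a shared random order [19, 20].

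Section II fixes notation, and Section III defines the objective. Section IV derives the formulation and the penalty bound. Section V derives the lower bound. Section VI collects the theorems, Section VII discusses their scope, and Section VIII lists open problems.

## II. Notation

We write $[q]=\{1,\dots,q\}$. An SG has node set $[n]$ and a symmetric adjacency matrix $A$ with entries in $\{-1,0,1\}$ and zero diagonal. Node $i$ has positive degree $p_i$, negative degree $n_i$, and degree $d_i=p_i+n_i$. There are $m_p$ positive and $m_n$ negative edges, and $m=m_p+m_n$.

For $2\le k\le n$, let $\Pi_{n,k}$ be the set of partitions of $[n]$ into at most $k$ communities. For $\mathscr C\in\Pi_{n,k}$, let $\delta_{ij}(\mathscr C)$ be $1$ if $i$ and $j$ share a community, and $0$ otherwise.

A *register* is a group of $\lceil\log_2(n+1)\rceil$ binary variables read as a nonnegative integer. Its value is a linear function of those variables.

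## III. Structural Balance

An SG is clusterizable if some partition has only positive edges within communities and only negative edges between them [2]. The frustration of a partition counts the edges that break this rule, and equals $m_p-\sum_{i<j}A_{ij}\delta_{ij}$. The signed modularity used in [4] is, up to a constant, $\sum_{i,j}B_{ij}\delta_{ij}$, where

$$
B_{ij}=A_{ij}+\frac{n_in_j}{2m_n}-\frac{p_ip_j}{2m_p}
$$

and a fraction with zero denominator is omitted.

Both tasks therefore amount to minimizing

$$
E_W(\mathscr C)=\sum_{i<j}W_{ij}\,\delta_{ij}(\mathscr C)\tag{1}
$$

over $\Pi_{n,k}$. In the normalization of [4], $W=-2A$ for frustration and $W=-2B$ for modularity. We allow any real symmetric $W$ and ignore its diagonal.

Let $H$ be a polynomial of degree at most two on $\{0,1\}^N$. We call $H$ an *exact formulation* if there is a set of *feasible* strings, with a decoding map from that set onto $\Pi_{n,k}$, such that

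1. the value of $H$ at each feasible string is $E_W$ of the decoded partition, and
2. every minimizer of $H$ is feasible.

The minimizers then decode to precisely the optimal partitions. With sufficient penalties, the one-hot and domain-wall formulations are exact, up to an additive constant.

## IV. Methods

A partition has few large communities, so these can be given one-hot labels. In a small community, a node can instead store a short list of the other members. We develop these two encodings and then add a penalty that makes them describe a single partition.

Set

$$
s=\lceil n^{1/3}\rceil,\qquad K=s^2,\qquad T=112s .
$$

Each node $i$ has a register $c_i$ containing its label. Labels up to $K$ are called *large*, and the others *small*. If communities are labelled in order of nonincreasing size, then each one with a small label has at most $s$ nodes, because $(K+1)s>n$.

### A. Large Communities

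Give node $i$ a second register $c_i'$ and binary variables $h_i,y_{i1},\dots,y_{iK}$. Impose the linear equations

$$
\sum_{c=1}^Ky_{ic}=h_i,\qquad \sum_{c=1}^Kc\,y_{ic}=c_i',\tag{2}
$$

together with the following condition.

**(C1)** For each $i$, we have $c_i\in[k]$. Moreover, $c_i'=c_i$ if $c_i\le K$, and $c_i'=0$ otherwise.

Under (2) and (C1), $y_{ic}=1$ exactly when $c_i=c$. Hence $\sum_cy_{ic}y_{jc}$ is $1$ if $i$ and $j$ have the same large label, and $0$ otherwise.

### B. Small Communities

#### 1) Storing one node

Write each node $j$ uniquely as

$$
j=s\,\alpha(j)+\beta(j)+1,\qquad 0\le\alpha(j)<s^2,\quad 0\le\beta(j)<s .
$$

Node $i$ has $T$ *slots*. Its *layout*, which is fixed before the QUBO is built, consists of

- a function $f_i:\{0,\dots,s-1\}\to[s^2]$, and
- a set $\Gamma_i(b)\subseteq[T]$ of at most $14$ slots for each $b\in[2s^2]$.

The *block* of $j$ in this layout is

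$$
b_i(j)=\alpha(j)+f_i(\beta(j))\in[2s^2].
$$

Slot $t$ of node $i$ has a variable $u_{itb}$ for each $b$ with $t\in\Gamma_i(b)$, and a variable $v_{it\beta}$ for each $0\le\beta<s$. It also has an occupancy bit $o_{it}$ and an address register $a_{it}$. We impose

$$
\sum_bu_{itb}=o_{it},\qquad \sum_\beta v_{it\beta}=o_{it},\tag{3}
$$

$$
a_{it}=\sum_b sb\,u_{itb}+\sum_\beta\bigl(\beta+1-sf_i(\beta)\bigr)v_{it\beta}.\tag{4}
$$

An unoccupied slot has address $0$. An occupied slot selects one $b$ and one $\beta$, and has address $s(b-f_i(\beta))+\beta+1$. This address equals a node $j$ if and only if $\beta=\beta(j)$ and $b=b_i(j)$. Consequently, under (3) and (4), the quadratic polynomial

$$
R_{ij}=\sum_{t\in\Gamma_i(b_i(j))}u_{i,t,b_i(j)}\,v_{i,t,\beta(j)}\tag{5}
$$

counts the slots of $i$ whose address is $j$.

#### 2) Storing one set

We say that $i$ *can hold* a set $S\subseteq[n]$ if the nodes $j\in S$ can be assigned distinct slots, each in its own set $\Gamma_i(b_i(j))$.

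Choose the layouts at random. Each value of $f_i$ is uniform in $[s^2]$, and each $\Gamma_i(b)$ is the set of values of $14$ uniform draws from $[T]$. All choices are independent. We show that, for fixed $i$ and fixed $S$ with $|S|\le s$,

$$
\Pr[i\text{ cannot hold }S]\le n^{-2}.\tag{6}
$$

First consider the blocks. Distinct nodes with the same $\beta$ lie in different blocks. Eight nodes with distinct values of $\beta$ have independent blocks, which all coincide with probability at most $s^{-14}$. The probability that some block contains eight nodes of $S$ is therefore at most

$$
\binom s8s^{-14}\le\frac{s^{-6}}{8!}.
$$

Now fix $f_i$. The set $S$ meets at most $s$ blocks. Take $q$ of them and reveal their $14q$ draws one at a time. Whatever the earlier draws were, each draw repeats an earlier value with probability at most $14q/T$. If fewer than $7q$ distinct slots appear, then at least $7q$ draws are repeats. This has probability at most

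$$
\binom{14q}{7q}\Bigl(\frac{14q}{T}\Bigr)^{7q}\le\Bigl(\frac{56q}{T}\Bigr)^{7q}=\Bigl(\frac q{2s}\Bigr)^{7q}.
$$

There are at most $(es/q)^q$ choices of the $q$ blocks. Using $q\le s$ and $q^6\le9^q$, the total probability over all choices is at most

$$
\sum_{q=1}^s\Bigl(\frac e{128}\Bigr)^q\Bigl(\frac qs\Bigr)^{6q}
\le s^{-6}\sum_{q\ge1}\Bigl(\frac{9e}{128}\Bigr)^q<\frac{s^{-6}}4 .
$$

Suppose that neither bad event occurs. A subset of $S$ that meets $q$ blocks then has at most $7q$ nodes and at least $7q$ available slots. By Hall's marriage theorem, $i$ can hold $S$. Since $s^{-6}\le n^{-2}$, this proves (6).

#### 3) Storing every community

The bound (6) is too weak for a union bound over all sets. However, a pair $\{i,j\}$ needs to be recorded at only one of its endpoints, and different nodes have independent layouts.

Call the layouts *good* if every set $S$ with $1\le|S|\le s$ has some member $i$ that can hold $S\setminus\{i\}$. Singletons always have this property. By (6) and independence, a fixed set of size $q$ lacks it with probability at most $n^{-2q}$. Thus

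$$
\Pr[\text{the layouts are not good}]\le\sum_{q\ge2}\binom nqn^{-2q}\le\sum_{q\ge2}\frac{n^{-q}}{q!}\le n^{-2}.\tag{7}
$$

Suppose that the layouts are good, and let $|S|=q\le s$. Choose $i_q\in S$ that can hold the other members, remove it, and repeat. This orders $S$ as $i_1,\dots,i_q$ so that each $i_l$ can hold $\{i_1,\dots,i_{l-1}\}$. We therefore require the following.

**(C2)** If $c_i$ is large, then all addresses of $i$ are zero.

**(C3)** For each small label, the nodes with that label can be ordered as $i_1,\dots,i_q$ so that the nonzero addresses of $i_l$ are $i_1,\dots,i_{l-1}$, each occurring once.

Under these conditions, $R_{ij}+R_{ji}$ is $1$ if the distinct nodes $i$ and $j$ have the same small label, and $0$ otherwise.

### C. Multi-Community Detection

#### 1) Checking consistency

Conditions (C1)–(C3) involve only the registers, and a small Boolean circuit can test them. Conditions (C1) and (C2) take $O(T\log n)$ gates per node.

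For (C3), form two lists for each node, both sorted in nonincreasing order:

$$
L_i=\operatorname{sort}(a_{i1},\dots,a_{iT},0),\qquad L_i^+=\operatorname{sort}(a_{i1},\dots,a_{iT},i).
$$

Sort the $n$ records $(c_i,L_i,L_i^+)$ in increasing lexicographic order. Then test each record that has a small label.

- If it is the first record with that label, its list $L$ must be zero.
- Otherwise, its list $L$ must equal the list $L^+$ of the preceding record.

If all tests pass, induction along the sorted order gives (C3). Conversely, suppose that (C3) holds. Then $L_{i_1}=0$ and $L_{i_{l+1}}=L_{i_l}^+$. The list $L_{i_l}^+$ comes from $L_{i_l}$ by replacing a zero with a positive entry and sorting, so it is lexicographically greater. The records are therefore sorted into the order $i_1,\dots,i_q$, and all tests pass.

Batcher's network sorts $q$ items with $O(q\log^2q)$ comparators [21], and a comparator on $w$-bit items takes $O(w)$ gates. The local sorts take $O(nT\log^2T\log n)$ gates in total. Each record has $O(T\log n)$ bits, so the global sort takes $O(nT\log^3n)$ gates. The whole test is thus a circuit of $O(n^{4/3}\log^3n)$ NAND gates.

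#### 2) The penalty term

Introduce one variable for the output of each gate. For a gate with inputs $z_1,z_2$ and output $z$, we use Rosenberg's penalty [22] in the form

$$
z_1z_2-2(z_1+z_2)(1-z)+3(1-z).\tag{8}
$$

It equals $0$ if $z=1-z_1z_2$, and is at least $1$ otherwise.

Let $\mathscr P$ be the sum of the gate penalties, the term $1-z_{\rm out}$ for the output gate, and the squared residuals of all equations (2)–(4). Then $\mathscr P$ is quadratic and takes nonnegative integer values. It vanishes exactly when (2)–(4) and (C1)–(C3) hold and all gate variables are correct. We call such strings feasible, and decode them by grouping nodes with equal labels $c_i$.

#### 3) The objective function

Define

$$
D_{ij}=\sum_{c=1}^Ky_{ic}y_{jc}+R_{ij}+R_{ji},\qquad
H=\sum_{i<j}W_{ij}D_{ij}+M\mathscr P,\tag{9}
$$

where $M=1+(K+28)\sum_{i<j}|W_{ij}|$.

On a feasible string, Sections IV-A and IV-B give $D_{ij}=\delta_{ij}$, so $H=E_W$.

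On an arbitrary string, $0\le D_{ij}\le K+28$. The first term of $H$ therefore varies by at most $M-1$. An infeasible string has $\mathscr P\ge1$, so its value exceeds that of every feasible string.

It remains to show that, with good layouts, every partition in $\Pi_{n,k}$ is represented. Label its communities in order of nonincreasing size, and set $c_i'$, $h_i$, and $y_{ic}$ accordingly. Each community with a small label has at most $s$ nodes. Order it as in Section IV-B-3, and place the predecessors of each member in that member's slots. Leave all other slots unoccupied, and evaluate the gates. The resulting string is feasible and decodes to the given partition.

Each node has $s^2$ variables $y$, at most $28s^2$ variables $u$, and $Ts=112s^2$ variables $v$. The registers and the bits $h_i,o_{it}$ contribute $O(nT\log n)$ variables. Adding the gates, we conclude that (9) is an exact formulation with

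$$
N\le141\,ns^2+O(n^{4/3}\log^3n)=O(n^{5/3}).\tag{10}
$$

### D. Choosing the Hyper-Parameters

#### 1) The layouts

The layouts depend only on $n$, so one good choice serves every $W$ and every $k$. A bad choice may leave some partitions unrepresented, but it never gives a feasible string a wrong value.

Randomness can be avoided at the cost of a larger exponent. Take $s=\lceil n^{1/4}\rceil$, $K=s^3$, and $T=s$. Write $j=s^2\alpha(j)+\beta(j)+1$ with $0\le\alpha(j),\beta(j)<s^2$, and replace $s$ by $s^2$ in (4). Set $f_i\equiv1$ and $\Gamma_i(b)=[T]$ for all $b\in[s^2]$.

Communities with small labels again have at most $s$ nodes. Any slot can now hold any node, so the layouts are good. With $K+2s$ in place of $K+28$, the argument of Section IV-C applies unchanged and gives

$$
N\le3ns^3+O(ns\log^3n)=(3+o(1))\,n^{7/4}.\tag{11}
$$

#### 2) Penalty coefficients for one-hot encoding

For small $k$, one should keep the formulation of [4],

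$$
H_1=\sum_{i<j}W_{ij}\sum_{c=1}^ky_{ic}y_{jc}+\sum_iM_i\Bigl(1-\sum_{c=1}^ky_{ic}\Bigr)^2.\tag{12}
$$

We determine how small its coefficients $M_i$ can be. Let $w_i^\pm=\sum_{j\ne i}\max\{\pm W_{ij},0\}$.

Take any string $y$, and put $S_i=\{c:y_{ic}=1\}$ and $\sigma_i=|S_i|$. Round $y$ to a feasible string $\tilde y$ as follows. Draw one uniformly random order of $[k]$. A node with $S_i\ne\emptyset$ takes the first label of $S_i$ in this order. Every other node takes an independent uniform label.

Consider the expected change in the term of a pair $\{i,j\}$. If either set is empty, the change is $W_{ij}/k$, and we charge $\max\{W_{ij},0\}/k$ to an endpoint whose set is empty.

Otherwise, let $I=|S_i\cap S_j|$ and $U=|S_i\cup S_j|$. The rounded labels agree with probability $I/U$, so the change is $-W_{ij}(I-I/U)$. This is nonpositive if $W_{ij}\ge0$. For $W_{ij}<0$, we use $I+U=\sigma_i+\sigma_j$ to obtain

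$$
\frac{(\sigma_i-1)+(\sigma_j-1)}2-\Bigl(I-\frac IU\Bigr)=\frac{(U-I)(U-2)}{2U}\ge0 .
$$

The inequality also holds for $U=1$, since then $I=1$. We may therefore charge $|W_{ij}|(\sigma_i-1)/2$ to $i$, and likewise for $j$.

Rounding removes all penalty terms, so

$$
\mathbb E\,H_1(\tilde y)-H_1(y)\le\sum_{\sigma_i=0}\Bigl(\frac{w_i^+}k-M_i\Bigr)+\sum_{\sigma_i\ge2}(\sigma_i-1)\Bigl(\frac{w_i^-}2-M_i(\sigma_i-1)\Bigr).
$$

The right-hand side is negative for every infeasible $y$, provided that

$$
M_i>\max\Bigl\{\frac{w_i^+}k,\frac{w_i^-}2\Bigr\}\quad\text{for all }i.\tag{13}
$$

Under (13), then, every minimizer of $H_1$ is feasible.

Examples of the kind given in [8] show that neither constant can be lowered. On $k+1$ nodes with all $W_{ij}=1$, every partition costs at least $1=w_1^+/k$, whereas leaving node $1$ unlabelled can cost just $M_1$. For a single edge with $W_{12}=-1$ and $M_1=M_2<1/2$, giving both endpoints the same two labels costs $-2+2M_1$, which is below the feasible optimum $-1$.

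## V. Approach

We assess the formulations by comparing their sizes with a lower bound. The bound does not assume that variables belong to individual nodes, and it counts auxiliary variables.

#### 1) Benchmarking criteria

We work under either of two hypotheses.

**(A)** There is a map $x:\Pi_{n,k}\to\{0,1\}^N$, independent of the graph, such that the frustration of every SG on $[n]$ is a polynomial of degree at most two in $x(\mathscr C)$. Modularity may be used in place of frustration.

**(B)** For one matrix $W$ whose entries $W_{ij}$, $i<j$, are linearly independent over $\mathbb Q$, some polynomial $H$ of degree at most two on $\{0,1\}^N$ attains all the values $E_W(\mathscr C)$, $\mathscr C\in\Pi_{n,k}$.

Hypothesis (A) covers one-hot encoding, domain-wall encoding, and (9). Hypothesis (B) covers every exact formulation for such a $W$, even one whose constraints and decoding are tailored to $W$. Almost every real $W$ has the required independence.

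Under (B), choose $x(\mathscr C)$ with $H(x(\mathscr C))=E_W(\mathscr C)$. Under either hypothesis, let $\mathcal Q$ be the space of real functions on $\Pi_{n,k}$ that are polynomials of degree at most two in $x(\mathscr C)$. We first show that

$$
\delta_{ij}\in\mathcal Q\quad\text{for all }i<j.\tag{14}
$$

Under (A), take the graph whose only edge is a positive edge $\{i,j\}$. Its objective is a nonzero multiple of $\delta_{ij}$ plus a constant, which gives (14).

Under (B), we have $E_W\in\mathcal Q$. The space $\mathcal Q$ is spanned by vectors with entries in $\{0,1\}$, so it is the common kernel of a set of rational linear functionals. Each such functional $\lambda$ satisfies

$$
0=\lambda(E_W)=\sum_{i<j}W_{ij}\,\lambda(\delta_{ij}).
$$

The numbers $\lambda(\delta_{ij})$ are rational, so they all vanish. This again gives (14).

#### 2) Test functions

Fix an integer $r$ with $1\le r\le k-1$, and an even integer $\ell=2d$ with $2\le\ell<n$. Give the nodes independent uniform labels $c_i\in[r+1]$. These labels define a partition in $\Pi_{n,k}$.

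Choose an orthonormal basis $1,\phi_1,\dots,\phi_r$ for the real functions on $[r+1]$ under the uniform distribution. Then

$$
\gamma_{ij}:=(r+1)\delta_{ij}-1=\sum_{a=1}^r\phi_a(c_i)\phi_a(c_j).\tag{15}
$$

For each set $\mu$ of $d$ disjoint pairs of nodes, that is, each matching of size $d$, put $\gamma_\mu=\prod_{\{i,j\}\in\mu}\gamma_{ij}$. There are $J=\binom n\ell(\ell-1)!!$ such matchings. Let $G$ be the Gram matrix with entries $G_{\mu\nu}=\mathbb E[\gamma_\mu\gamma_\nu]$.

By (14), each $\gamma_\mu$ is a polynomial of degree at most $\ell$ in the $N$ coordinates of $x$. Hence

$$
\operatorname{rank}G\le\binom{N+\ell}\ell.\tag{16}
$$

We can also compute $G$. If some node is covered by only one of $\mu$ and $\nu$, averaging over its label gives $G_{\mu\nu}=0$. Otherwise, the two matchings together form $\kappa(\mu,\nu)$ alternating cycles, where a shared pair counts as a cycle. On expanding (15), orthonormality forces the index $a$ to be constant along each cycle. Thus $G_{\mu\nu}=r^{\kappa(\mu,\nu)}$. The blocks of $G$ are the Gram matrices familiar from integration over the orthogonal group [23].

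For fixed $\mu$, summing over the matchings $\nu$ on the same nodes gives

$$
\sum_\nu z^{\kappa(\mu,\nu)}=\prod_{j=0}^{d-1}(z+2j).\tag{17}
$$

To verify this standard identity, fix a pair of $\mu$. If $\nu$ contains that pair, deleting it removes one cycle. Otherwise, delete its two nodes and join their partners in $\nu$. This preserves the number of cycles, and each smaller matching arises in $2(d-1)$ ways. The sum for $d$ is therefore $z+2(d-1)$ times the sum for $d-1$.

#### 3) Counting dimensions

We have $\operatorname{tr}G=Jr^d$, and (17) gives $\operatorname{tr}G^2=J\prod_{j<d}(r^2+2j)$. The Cauchy–Schwarz inequality, applied to the nonzero eigenvalues of $G$, yields

$$
\operatorname{rank}G\ge\frac{(\operatorname{tr}G)^2}{\operatorname{tr}G^2}=\binom n\ell\frac{r^\ell}{\Phi},\qquad
\Phi=\prod_{j=0}^{d-1}\frac{r^2+2j}{2j+1}.\tag{18}
$$

Every ratio $(r^2+j)/(j+1)$ is at least $1$, so

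$$
\Phi\le\prod_{j=0}^{\ell-1}\frac{r^2+j}{j+1}\le\binom{r^2+\ell}\ell=\sum_j\binom{r^2}j\binom\ell j\le\sum_j\frac{(r\sqrt\ell)^{2j}}{(j!)^2}\le e^{2r\sqrt\ell}.
$$

Now combine (16) and (18), using $\binom{N+\ell}\ell\le(N+\ell)^\ell/\ell!$ and $\binom n\ell\ge(n-\ell)^\ell/\ell!$. Taking $\ell$-th roots gives

$$
N\ge(n-\ell)\,r\,e^{-2r/\sqrt\ell}-\ell.\tag{19}
$$

#### 4) The number of communities

If $k=o(\sqrt n)$, take $r=k-1$ and let $\ell$ be an even integer nearest to $(nr)^{2/3}$. Both $\ell/n$ and $r/\sqrt\ell$ are $O((k^2/n)^{1/3})$, so

$$
N\ge\Bigl(1-O\bigl((k^2/n)^{1/3}\bigr)\Bigr)\,n(k-1).\tag{20}
$$

For arbitrary $k$ and $n\ge16$, take $\ell=2\lfloor n/8\rfloor$ and $r=\min\{k-1,\lfloor\sqrt\ell/2\rfloor\}$. Then

$$
N\ge\frac{3nr}{4e}-\frac n4\ge\frac{nr}{40}=\Omega\bigl(n\min\{k,\sqrt n\}\bigr).\tag{21}
$$

## VI. Results

Equations (7), (10), and (11) establish the main result.

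**Theorem 1.** *For all $2\le k\le n$ and every real symmetric $W$, problem (1) has an exact formulation with $O(n^{5/3})$ binary variables. In particular, this holds for frustration and for signed modularity. The polynomials $D_{ij}$ and $\mathscr P$ in (9) do not depend on $W$, and a randomized polynomial-time construction of them succeeds with probability at least $1-n^{-2}$. A deterministic polynomial-time construction uses at most $(3+o(1))n^{7/4}$ variables.*

Equations (20) and (21) limit further savings.

**Theorem 2.** *Under hypothesis (A) or (B), $N=\Omega(n\min\{k,\sqrt n\})$. If $k=o(\sqrt n)$, then $N\ge(1-o(1))\,n(k-1)$, so domain-wall encoding is asymptotically optimal, including its leading constant.*

Section IV-D-2 gives the penalty bound.

**Theorem 3.** *The one-hot formulation (12) is exact whenever $M_i>\max\{w_i^+/k,\;w_i^-/2\}$ for all $i$. Neither $1/k$ nor $1/2$ can be replaced by a smaller constant.*

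Table I compares the variable counts.

**Table I.** Variables in exact formulations for dense graphs.

| Number of communities | Earlier formulations [4, 7, 8] | Theorem 1 | Lower bound (Theorem 2) |
|---|---|---|---|
| $k=o(\sqrt n)$ | $n(k-1)$ | no saving | $(1-o(1))\,n(k-1)$ |
| $k=\Theta(\sqrt n)$ | $\Theta(n^{3/2})$ | no saving | $\Omega(n^{3/2})$ |
| $\sqrt n\ll k\le n^{2/3}$ | $\Theta(nk)$ | no saving | $\Omega(n^{3/2})$ |
| $k\gg n^{2/3}$ | $\Theta(nk)$ | $O(n^{5/3})$ | $\Omega(n^{3/2})$ |
| unrestricted ($k=n$) | $\Theta(n^2)$ | $O(n^{5/3})$ | $\Omega(n^{3/2})$ |

## VII. Discussion

Theorems 1 and 2 address the case left open in [13]. Colouring-type interactions admit no asymptotic saving over domain-wall encoding when $k=o(\sqrt n)$, and they admit a polynomial saving when $k\ge n^{2/3+\varepsilon}$. With $k=n$, Theorem 1 removes the need for the user-supplied bound in [4].

The saving cannot be obtained simply by applying (8) to a circuit that evaluates the objective. There are $3^{n(n-1)/2}$ SGs and only $2^{O(g\log g)}$ circuits of size $g$, so most graphs require $\Omega(n^2/\log n)$ gates. In (9), the circuit never reads the graph, and the weights enter only through the coefficients.

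The improvement is most relevant to dense objectives. For the frustration of a sparse graph, comparing binary labels along each edge and applying (8) already gives $O((n+m)\log k)$ variables. The improvement is also asymptotic. The constants in (10) are large, and the construction does not save qubits at sizes that present annealers can handle. We count logical variables before embedding, report no experiments, and make no claim about solution time.

Theorem 2 concerns formulations that reproduce the objective value of every partition. Some such restriction is necessary, since one could otherwise solve the instance first and output a trivial QUBO. The theorem does not exclude smaller encodings tailored to a particular graph with weights in $\{-1,0,1\}$.

Theorem 3 applies at every size. For frustration, it replaces the coefficient $2d_ik$ of [4] by any value above $\max\{p_i,\,2n_i/k\}$, a threshold that is at most $d_i$. Harkness et al. [8, Theorem 1] proved that $M_i>\max\{w_i^+/k,\;3w_i^-/2\}$ suffices. The sufficiency of (13) is their Conjecture 1.

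## VIII. Concluding Remarks and Future Work

We have reduced the size of an exact QUBO formulation for an unknown number of communities from order $n^2$ to order $n^{5/3}$. We have also determined the asymptotically optimal size for $k=o(\sqrt n)$, and sharp penalty coefficients for one-hot encoding.

For unrestricted $k$, the optimal exponent lies between $3/2$ and $5/3$, and we have not determined it. Two further problems are to construct good layouts deterministically with $O(n^{5/3})$ variables, and to reduce the constants and the coefficient range enough for use on hardware.
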